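\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}\,}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Vh}{\widehat V}
\newcommand{\Lto}{\stackrel{\mathcal{L}}{\to}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The interface between normal and non-normal limits]{The interface between
normal and non-normal limits for additive functionals on Catalan and
Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fill and Kapur asked which toll sequences induce asymptotically normal additive
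functionals $X_n$ on Catalan trees. We show that, for an arbitrary toll, it
suffices that $\Var X_n/n$ vary slowly. For monotone tolls this condition is
also necessary; in general it is not. For monotone tolls we also give an
explicit necessary and sufficient condition on every conditioned Galton--Watson
tree with finite offspring variance. As an application we settle a conjecture of
Fill, Janson, and Wagner. It is true for sums of powers of subtree sizes but
false for the shape functional, whose usual central limit theorem holds if and
only if the offspring variable satisfies $\E[\xi^2;\xi>x]=o(1/\log x)$. The
main tool is the martingale obtained by revealing subtree sizes from the root
down.
\end{abstract}
\maketitle

\section{Introduction}

Many recursive algorithms pay, at each node of a tree, a toll $b_k$ determined
by the size $k$ of the subtree rooted there. The total cost $X_n$ on a random
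tree with $n$ nodes is an additive functional. This article decides when $X_n$,
standardized by its mean and variance, is asymptotically normal. Our main
results are Theorems~\ref{thm:main}, \ref{thm:shape}, and~\ref{thm:any}.

For uniformly random binary (Catalan) trees, Fill and Kapur~\cite{FK} found the
limit law for the tolls $n^\alpha$, $\alpha>0$, and proved that it is normal for
the toll $\log n$. The latter induces the shape functional, studied earlier
in~\cite{Fill,MM,Pittel}. In their last section they asked where normal behavior
gives way to non-normal behavior, and they conjectured normality, with a
specific variance, when $xb'(x)$ is slowly varying.

Later work has treated Galton--Watson trees with a critical offspring variable
$\xi$ of finite variance, conditioned on their size. Janson~\cite{J16} proved a
central limit theorem which, for tolls depending on size, requires $b_n\to0$ and
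$\sum|b_n|/n<\infty$; see also~\cite{RSW}. Large tolls are treated
in~\cite{DDS,ADN}, and Fill and Janson~\cite{FJ} obtained the limit law for
$n^\alpha$ whenever $\Re\alpha\ne0$. Fill, Janson, and Wagner~\cite{FJW} proved
normality, with convergence of all moments, for $\log n$ and for $n^\alpha$ with
$\Re\alpha\le0$. They assumed $\E\xi^{2+\delta}<\infty$ and conjectured that this
assumption can be dropped. As far as we know, no necessary condition for
normality over a general class of tolls has been given, even for Catalan trees.

For Catalan trees and any nonconstant monotone toll we prove that
\begin{align*}
X_n\text{ is asymptotically normal}
&\iff \Var X_n/n\text{ is slowly varying}\\
&\iff (b_{2^{j+1}}-b_{2^j})^2=o\Bigl(\sum_{i\le j}(b_{2^{i+1}}-b_{2^i})^2\Bigr).
\end{align*}
No smoothness or growth condition is imposed. The same holds for Galton--Watson
trees with $\E[\xi^2;\xi>x]=o(1/\log x)$. For heavier tails the nodes of large
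degree contribute to the variance, and Theorem~\ref{thm:main} gives the exact
criterion for every $\xi$ with finite variance. This contribution is what
refutes the conjecture of~\cite{FJW} for the shape functional
(Theorem~\ref{thm:shape}); the rest of that conjecture is true
(Theorem~\ref{thm:powers}). We also prove the normality conjectured
in~\cite{FK} and correct the conjectured variance (Theorem~\ref{thm:regular}).

On Catalan trees, slow variation of $\Var X_n/n$ implies normality for
\emph{every} toll (Theorem~\ref{thm:any}). This is a precise instance of
Pittel's heuristic~\cite{Pittel} that nearly linear mean and variance should
force normality. The converse fails without monotonicity
(Theorem~\ref{thm:example}), and for non-monotone tolls we do not have a
condition that is both necessary and sufficient.

We use a martingale in place of singularity analysis. Martingales for tree
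parameters go back at least to R\'egnier~\cite{Reg}, and were applied to uniform
labelled trees in~\cite{ISZ}. Our counts of single subtrees and of pairs follow
Janson~\cite{J16}. For pattern counts, a superlinear variance caused by large
degrees appears in~\cite{RR}.

Section~\ref{sec:prelim} sets up the martingale. Section~\ref{sec:est} estimates
the mean, the variance, and the higher moments. Section~\ref{sec:mono} treats
monotone tolls, and Section~\ref{sec:shape} the shape functional and its
relatives. Section~\ref{sec:any} is about arbitrary tolls on Catalan trees.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Additive tree functionals}
Throughout, $\E\xi=1$, $0<\sigma^2:=\Var\xi<\infty$, and the support of $\xi$
has greatest common divisor~$1$. Let $\T$ be the Galton--Watson tree, $\xi$ its
root degree, $\tau$ its size, $q_k:=\PP(\tau=k)$, and $\bar q_k:=\PP(\tau>k)$.
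Let $\T_n$ be $\T$ conditioned on $\tau=n$. Catalan trees are the case
$\xi\sim\mathrm{Bin}(2,\frac12)$, with $\sigma^2=\frac12$. We write $k_v$ for
the size of the subtree rooted at $v$, and $\E_d,\PP_d$ for conditioning on
$\xi=d$.

\begin{definition}
A real toll sequence $b_k=b(k)$ induces $X_n:=\sum_{v\in\T_n}b(k_v)$. Put
$a_n=a(n):=\E X_n$ and $s_n^2:=\Var X_n$ (both are $0$ for the finitely many
$n\ge0$ with $q_n=0$). We call $X_n$ \emph{asymptotically normal} if
$(X_n-a_n)/s_n\Lto\N(0,1)$. The toll is \emph{nondegenerate} if it is not
constant on $\{k:q_k>0\}$.
\end{definition}

Adding a constant to the toll does not change $X_n-a_n$. Put
$\beta_K:=b_{K+1}-b_K$ and $\psi:=\xi\,b(\xi^2)$, with $\psi=0$ if $\xi=0$, and
define
\begin{gather*}
\Delta_j:=\sum_{2^j\le K<2^{j+1}}|\beta_K|,\qquad
Q(x):=\sum_{2^j\le x}\Delta_j^2,\\
W(x):=\E[\psi^2;\xi^2\le x],\qquad V:=Q+W.
\end{gather*}
We shall refer to a tail condition and a Lindeberg condition:
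\begin{gather}
\E[\xi^2;\xi>x]=o(1/\log x);\tag{T}\\
\E[\psi^2;\ \xi^2\le n,\ \psi^2>\epsilon nV(n)]=o(V(n))
\quad\text{for every }\epsilon>0.\tag{L}
\end{gather}
Let $e_j:=\E[\xi^2;2^j\le\xi^2<2^{j+1}]$. Positive constants $C,c$ may change
from line to line. We use freely the standard facts on slow variation
in~\cite{BGT} and the martingale inequalities and central limit theorem
in~\cite{HH}.

\subsection{Random walk estimates}
Let $S_n$ be a sum of $n$ independent copies of $\xi$, and $\Sigma_d$ a sum of
$d$ independent copies of $\tau$. Put $u_n:=\PP(S_n=n)$ (so $u_0=1$ and $u_n=0$
for $n<0$), $U(n):=\sum_{m\le n}u_m$, and $c_0:=(2\pi\sigma^2)^{-1/2}$. The
cycle lemma and the local limit theorem (see~\cite{J12}) give
\begin{equation}\label{eq:dwass}
\PP(\Sigma_d=m)=\frac dm\PP(S_m=m-d)\le Cdm^{-3/2},\quad
q_n\sim c_0n^{-3/2},\quad u_n\sim c_0n^{-1/2}.
\end{equation}
Contracting a subtree to a marked leaf and applying the cycle lemma, we see that
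the expected number of subtrees of size $k$ in $\T_n$ is
\begin{equation}\label{eq:pi}
\pi_{n,k}=q_ku_{n-k}/q_n\le Cnq_k\sqrt{n/(n-k+1)}.
\end{equation}
Uniformly in $k\le n/2$ we have $\pi_{n,k}\sim nq_k(1-k/n)^{-1/2}$. In the same
way, the expected number of ordered pairs of disjoint subtrees of sizes $k,l$ is
\begin{equation}\label{eq:pairs}
q_kq_l\,(n-k-l+1)\,\PP(S_{n-k-l}=n-k-l+1)/q_n\sim n^2q_kq_l,
\end{equation}
uniformly for $k,l=o(n)$. Define
\[
\lambda(x,y):=\min(x/y,y/x),\qquad
\theta(x):=\E[\xi^2\lambda(x,\xi^2)^{1/8}],\qquad r_n:=u_n/q_n-n.
\]
Then $\theta(x)\to0$, $\theta(y)\le\lambda(x,y)^{-1/8}\theta(x)$, and
$\theta(x)\ge cx^{-1/8}$ for $x\ge1$. Let $\nabla$ be the backward difference.

\begin{lemma}\label{lem:rw}
For large $n$ we have $|\nabla^ju_n|\le Cn^{-j-1/2}$ $(j=1,2)$,
$|\nabla q_n|\le Cn^{-5/2}$, $|r_n|\le C\sqrt n\,\theta(n)$, and
$|\nabla r_n|\le C\theta(n)/\sqrt n$.
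\end{lemma}
\begin{proof}
On $[-\pi,\pi]$, the function $\varphi(t):=\E e^{it(\xi-1)}$ satisfies
$|\varphi|\le e^{-ct^2}$ and $|\varphi-1|\le Ct^2$. The numbers $u_n$ and $nq_n$
are the averages of $\varphi^n$ and $\varphi^ne^{it}$ over this interval. Each
difference inserts a factor $\varphi-1$, and the bounds for $u$ and $q$ follow.
Next,
\[
|\Im\varphi(t)|\le C|t|^3+C\,\E\min(|t\xi|^3,|t\xi|)\le Ct^2\theta(t^{-2}),
\]
and $|\Im\varphi^n|\le n|\varphi|^{n-1}|\Im\varphi|$. Since $z_n:=u_n-nq_n$ is
the average of $(1-\cos t)\Re\varphi^n+\sin t\,\Im\varphi^n$,
\[
|z_n|\le C\int_{-\pi}^\pi\bigl(t^2+n|t|^3\theta(t^{-2})\bigr)e^{-cnt^2}dt
\le C\theta(n)/n.
\]
The same computation with $\varphi^{n-1}(\varphi-1)$ in place of $\varphi^n$
gives $|\nabla z_n|\le C\theta(n)/n^2$. Finally, $r_n=z_n/q_n$.
\end{proof}

\subsection{A martingale}
Explore $\T_n$ in depth-first order, revealing at each node the sizes of the
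subtrees of its children. At every stage the unexplored subtrees are
conditionally independent conditioned Galton--Watson trees. Hence
\[
X_n-a_n=\sum_vD_v,\qquad D_v:=b(k_v)+\sum_{v'\text{ child of }v}a(k_{v'})-a(k_v),
\]
is a sum of martingale differences. Let $D$ be the value at the root of $\T$.
Given the past, $D_v$ has the law of $D$ given $\tau=k_v$. With
\[
w_k:=\E[D^2\mid\tau=k],\qquad L(x):=\E[D^2;\tau\le x],
\]
we have $s_n^2=\sum_k\pi_{n,k}w_k$. Write $M_K^+$ and $M_K^-$ for the sums of
$D_v$ over $k_v>K$ and over $k_v\le K$.

We shall use the following energy inequality. Let $F=\sum_vf(k_v)$ with $f\ge0$,
and suppose that $\E F(\T_k)\le\kappa k$ for $k\le n$. At every stage, the terms
still to come have conditional mean at most $\kappa n$. Successive conditioning
therefore gives
\begin{equation}\label{eq:energy}
\E F(\T_n)^r\le r!\,(\kappa n)^{r-1}\,\E F(\T_n),\qquad r=1,2,\dots.
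\end{equation}

\begin{lemma}\label{lem:L}
\textup{(a)} If $b$ is nondegenerate, then $L(\infty)>0$.
\textup{(b)} If $s_n^2/n$ is slowly varying, then $s_n^2\sim nL(n)$.
\end{lemma}
\begin{proof}
(a) Suppose that $D=0$ a.s. Some root degree $d\ge2$ is possible. Considering
child sizes $(x,y,1,\dots,1)$ shows that $a_x+a_y$ depends only on $x+y$ when
$q_xq_y>0$. So $a_x=\mu x+\nu$ for large $x$, and then whenever $q_x>0$. Two
different positive degrees are possible, whence $\nu=0$. Thus $b_x=\mu$ whenever
$q_x>0$.

(b) We have $s_n^2\ge(1-o(1))nL(n/2)$. On the other hand,
\[
\sum_{m\le n}q_ms_m^2=\sum_kq_kw_kU(n-k)\le L(n)U(n),
\]
and the left side is asymptotic to $U(n)s_n^2/n$ by Karamata's theorem.
\end{proof}

The next lemma says that the small subtrees contribute like a sum of independent
variables, independently of the large ones.

\begin{lemma}\label{lem:indep}
Let $K=o(n)$, and let $B>0$ and the toll depend on $n$. Suppose that
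$nL(K)\le CB^2$ and that $s_k^2\le CkB^2/n$ for $k\le K$. Let $\mathcal G$ be
the information revealed at the nodes with $k_v>K$. Then, for each real $t$,
\[
\E[e^{itM_K^-/B}\mid\mathcal G]-\exp\bigl\{n\E[e^{itD/B}-1;\tau\le K]\bigr\}\to0
\quad\text{in probability.}
\]
\end{lemma}
\begin{proof}
Let $g_k:=\E[e^{itD/B}-1\mid\tau=k]$ for $k\le K$ and $g_k:=0$ otherwise, so that
$|g_k|\le t^2w_k/B^2$. Put $F:=\sum_vg(k_v)$ and $\bar F:=\sum_v|g(k_v)|$. For
$k\le K$ we have $\E\bar F(\T_k)\le Cs_k^2/B^2\le Ck/n$.

Let $\phi_k:=\E e^{it(X_k-a_k)/B}$, and let $M_{v-}$ be the martingale just
before $v$ is explored. Telescoping gives
$\phi_k-1=\E\sum_ve^{itM_{v-}/B}g(k_v)$. By the Cauchy--Schwarz and Doob
inequalities and \eqref{eq:energy},
\[
|\phi_k-1-\E F(\T_k)|\le C(s_k/B)\|\bar F(\T_k)\|_2\le C\sqrt{K/n}\;k/n.
\]
Given $\mathcal G$, the maximal subtrees of size at most $K$ are independent,
and their sizes $k_i$ sum to at most $n$. The conditional characteristic function
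is thus $\prod_i\phi_{k_i}=\exp\{\E[F\mid\mathcal G]+o(1)\}$.

Put $m:=n\sum q_kg_k$. Since $n\sum q_k|g_k|=O(1)$, we have
$\E F(\T_n)=m+o(1)$. In $\E|F(\T_n)|^2$, disjoint pairs of subtrees contribute
$|m|^2+o(1)$ by \eqref{eq:pairs}. Equal or nested pairs contribute at most
$C(K/n)\E\bar F(\T_n)=o(1)$. Hence $F-m\to0$ in $L^2$.
\end{proof}

\begin{proposition}\label{prop:crit}
Suppose that $s_n^2/n$ is slowly varying. Then $X_n$ is asymptotically normal if
and only if $\E[D^2;|D|>\epsilon s_n,\ \tau\le n]=o(L(n))$ for every
$\epsilon>0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:L}(b) we can choose $K=o(n)$ with $L(K)\sim L(n)$. Then
$\Var M_K^-\sim s_n^2$, so $M_K^+/s_n\to0$ in $L^2$. Lemma~\ref{lem:indep}
applies with $B=s_n$. It shows that the characteristic function of
$(X_n-a_n)/s_n$ is, up to $o(1)$, that of a sum of $n$ independent copies of
$D\mathbf 1_{\tau\le K}/s_n$. Apply the Lindeberg--Feller theorem.
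\end{proof}

\section{General toll sequences}\label{sec:est}

Put $b^*(x):=\max_{k\le x}|b_k|$ and
\[
t_j:=\Delta_j^2+\E[\xi^2b^*(\xi^2)^2;2^j\le\xi^2<2^{j+1}],\qquad
\Vh(x):=\sum_{j\ge0}t_j\min(1,x/2^j)^{1/16}.
\]
Call $b$ \emph{admissible} if $\Vh(1)<\infty$ and $\E b(\tau)=0$. The second
requirement is met by subtracting a constant, which we call \emph{centering}.
Until Proposition~\ref{prop:slow}, $b$ is admissible, and \emph{all constants and
$o(\cdot)$ terms are uniform in $b$}. Define
\[
\delta(x):=\sum_K|\beta_K|\lambda(x,K)^{1/8},\qquad
\eta:=\delta+\theta b^*,\qquad \Theta:=\delta^2+\theta\,(b^*)^2 .
\]
Then $\eta^2\le C\Theta$ and $\theta b^*=o(\sqrt\Theta)$. Both $\delta(y)$ and
$|b(x)-b(y)|$ are at most $\lambda(x,y)^{-1/8}\delta(x)$. Writing
$b_k=\sum_lq_l(b_k-b_l)$ for the first bound, we get
\begin{equation}\label{eq:scale}
b^*(x)\le Cx^{1/8}\delta(x),\qquad \eta(y)\le(x/y)^{1/8}\eta(x)\quad(1\le y\le x).
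\end{equation}
For $j<J$ we have
$b^*(2^J)^2\le2b^*(2^j)^2+2(J-j)\sum_{j\le i<J}\Delta_i^2$. Using this in
$\theta(b^*)^2$, and the Cauchy--Schwarz inequality in $\delta^2$, gives
\begin{equation}\label{eq:Theta}
\Theta(x)\le C\sum_jt_j\lambda(x,2^j)^{1/16}\le C\Vh(x),\qquad
\sum_{k\le x}\Theta(k)/k\le C\Vh(x).
\end{equation}

\subsection{Asymptotics of the mean}
For real $x\ge0$ let
\[
A_K(x):=2c_0K^{-1/2}\Bigl(\sqrt{x(x-K)_+}-x\Bigr),\qquad
A(x):=\sum_K\beta_KA_K(x).
\]
Note that $|A_K(x)|\le C\sqrt{x\lambda(x,K)}$. Put
$G_k:=\E[a(\tau)\mid\tau\le k]$.

\begin{lemma}\label{lem:mean}
\textup{(a)} For $0\le l\le k$, $|a_k-a_{k-l}|\le C\sqrt l\,\eta(k)$ and
$|A(k)-A(k-l)|\le C\sqrt l\,\delta(k)$, the latter also for real $k,l$.

\textup{(b)} $a_k=A(k)+o(\sqrt k\,\delta(k))+O(\sqrt k\,\theta(k)b^*(k))$.

\textup{(c)} $G_k=-\chi_kb_k+O(\delta(k))$, where the $\chi_k>0$ do not depend on
$b$, and $\chi_k\to\sigma^{-2}$.
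\end{lemma}
\begin{proof}
Bounded $k$ are covered by \eqref{eq:scale}. Since
$b_l=\sum_K\beta_K(\mathbf 1_{l>K}-\bar q_K)$, we have $a_k=\sum_K\beta_Ka_k^K$
with $a^K_k:=\sum_{K<l\le k}\pi_{k,l}-k\bar q_K$. There are three ranges of $K$.

If $K\ge k$, then $a_k^K=-k\bar q_K$ and $|\nabla a_k^K|\le CK^{-1/2}$.

If $k/2<K<k$, then $a_k^K=\sum_{i<k-K}u_iq_{k-i}/q_k-k\bar q_K$, and
Lemma~\ref{lem:rw} gives $|\nabla a_k^K|\le C(k-K)^{-1/2}$.

If $K\le k/2$, then, because $\sum_l\pi_{k,l}=k$,
\[
a_k^K=-(1-\bar q_K)r_k-q_k^{-1}\sum_{l\le K}q_l(u_{k-l}-u_k).
\]
By Lemma~\ref{lem:rw}, the last term is $O(\sqrt K)$ and its difference in $k$ is
$O(\sqrt K/k)$. Moreover,
$\sum_{K\le y}\beta_K(1-\bar q_K)=\sum_{l\le y}q_l(b_{y+1}-b_l)$ is at most
$2b^*(y+1)$ in absolute value.

Altogether,
\[
|\nabla a_k|\le Ck^{-1/2}\eta(k)+C\sum_{k/2<K<k}|\beta_K|(k-K)^{-1/2}.
\]
Summation gives (a) for $l\le k/2$, and a dyadic decomposition with
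\eqref{eq:scale} gives it for all $l$. The derivative $A_K'$ obeys the same three
bounds, with no term $r_k$, and this proves the claim for $A$.

For (b), fix a large $R$. Riemann sums show that $a_k^K=A_K(k)+o(\sqrt k)$
uniformly for $k/R\le K\le Rk$. By the bounds above, the other $K$ contribute
$O(R^{-3/8}\sqrt k\,\delta(k))+O(|r_k|b^*(k))$ to $a_k-A(k)$.

For (c), \eqref{eq:pi} and $\sum q_lb_l=0$ give
\[
\sum_{m\le k}q_ma_m=-\sum_lq_lb_l\bigl(U(k)-U(k-l)\bigr).
\]
Here $0\le U(k)-U(k-l)\le C\min(l/\sqrt k,\sqrt k)$, so replacing $b_l$ by $b_k$
costs $O(\delta(k))$. By dominated convergence,
\[
\sum_lq_l\bigl(U(k)-U(k-l)\bigr)\to
2c_0^2\int_0^\infty s^{-3/2}\bigl(1-\sqrt{(1-s)_+}\bigr)ds=2\pi c_0^2=\sigma^{-2}.
\qedhere
\]
\end{proof}

\subsection{Moments of the increments}
Part (c) suggests that a root of large degree makes $D$ close to
$-\sigma^{-2}\psi$. Accordingly, put $D':=D+\chi_\tau\psi$. Constants may now
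depend on the exponent $p$.

\begin{lemma}\label{lem:incr}
\textup{(a)} For $p\ge2$, $\E_d[|D'|^p;\tau=k]\le Cd^2k^{p/2-2}\eta(k)^p$.

\textup{(b)} For $p\ge\frac32$,
$\E[|\psi|^p;\tau=k]\le Ck^{p/2-2}\theta(k)(b^*(k)+\delta(k))^p$.

\textup{(c)} $\E\bigl[\psi^2\,|\mathbf 1_{\tau\le k}-\mathbf 1_{\xi^2\le k}|\bigr]
\le C\Theta(k)$.
\end{lemma}
\begin{proof}
If $\xi=0$ then $D=\psi=0$. Given $\xi=d\ge1$, the child sizes
$\tau_1,\dots,\tau_d$ are independent copies of $\tau$. Put $m:=k-1$,
$x:=d/\sqrt k$, and $\eta:=\eta(k)$. Let $f\ge0$ be a symmetric function of the
$\tau_i$. On $\{\tau=k\}$ insert the factor $1=\sum_i\tau_i/m$ and use symmetry.
Where $\tau_1<m/2$, insert also $1\le2\sum_{i\ge2}\tau_i/m$. This gives
\begin{equation}\label{eq:bias}
\E_d[f;\tau=k]\le\frac dm\E_d[\tau_1f;\tau=k,\ \tau_1\ge m/2]
+\frac{2d^2}{m^2}\E_d[\tau_1\tau_2f;\tau=k],
\end{equation}
the last term being absent if $d=1$. We sum out $\tau_1$ in the first term using
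$lq_l\le Ck^{-1/2}$ for $l\ge m/2$. We sum out $\tau_1,\tau_2$ in the second using
$\sum_{l+l'=j}lq_l\,l'q_{l'}\le C$. The remaining $\tau_i$ are all at most $k$,
an event of probability at most $Ce^{-cx}$. For $f=1$ we obtain
\begin{equation}\label{eq:dk}
\PP_d(\tau=k)\le Cdk^{-3/2}e^{-cx}.
\end{equation}

Now take $f=|D-dG_k|^p$. Let $Z'$ and $Z''$ be the sums of $a(\tau_i)-G_k$ over
$i\ge2$ and $i\ge3$, and let $\Sigma'$ and $\Sigma''$ be the corresponding sums of
the $\tau_i$. Lemma~\ref{lem:mean}(a) and \eqref{eq:scale} give
$\E[|a(\tau)-G_k|^p\mid\tau\le k]\le Ck^{(p-1)/2}\eta^p$. Rosenthal's inequality,
applied given that the relevant $\tau_i$ are at most $k$, yields
\[
\E_d[|Z'|^p;\Sigma'\le k]+\E_d[|Z''|^p;\Sigma''\le k]
\le Ce^{-cx}(x+x^{p/2})k^{p/2}\eta^p\le C\min(x,1)k^{p/2}\eta^p.
\]
In the first term of \eqref{eq:bias} use
$|D-dG_k|\le C(k^{1/8}+\sqrt{\Sigma'})\eta+|Z'|$, together with
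$k^{p/8}\le xk^{p/2}$ and $\E_d[(\Sigma')^{p/2};\Sigma'\le k]\le Cxk^{p/2}$. In
the second use $|D-dG_k|\le C\sqrt k\,\eta+|Z''|$. Both terms are then at most
$Cd^2k^{p/2-2}\eta^p$. By Lemma~\ref{lem:mean}(c),
\[
|D'-(D-dG_k)|=d\,|G_k+\chi_kb(d^2)|\le Cd\max(x,1/x)^{1/4}\delta(k),
\]
and \eqref{eq:dk} completes the proof of (a).

Since $|b(d^2)|\le b^*(k)+\max(1,x)^{1/4}\delta(k)$ and
$\lambda(k,d^2)^{1/8}=\min(x,1/x)^{1/4}$, part (b) follows from \eqref{eq:dk}.
Part (c) follows likewise from $\PP_d(\tau\le k)\le e^{-cx}$ and
$\PP_d(\tau>k)\le d\,\E\min(\tau,k)/k\le Cx$.
\end{proof}

Let $\ell_2$ be the second largest child size at the root of $\T$, with
$\ell_2=0$ if $\xi\le1$. Define
\begin{gather*}
J:=A(\ell_2)+A(\tau-\ell_2)-A(\tau),\\
\rho(x):=\frac1{4\pi x}\int_0^1
\frac{\bigl(A(sx)+A((1-s)x)-A(x)\bigr)^2}{(s(1-s))^{3/2}}\,ds.
\end{gather*}
By Lemma~\ref{lem:mean}(a), for $\ell_2\ge1$,
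\begin{equation}\label{eq:J}
|J|\le C\sqrt{\ell_2}\,\bigl(\delta(\ell_2)+\delta(\tau)\bigr)
\le C\ell_2^{3/8}\tau^{1/8}\delta(\tau).
\end{equation}

\begin{lemma}\label{lem:local}
As $k\to\infty$, $k\,\E[(D'-J)^2;\tau=k]=o(\Theta(k))$ and
\[
kq_kw_k=\rho(k)+\sigma^{-4}k\,\E[\psi^2;\tau=k]+o(\Theta(k)).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:dwass}, $\PP_d(\tau=k,\ell_2=l)\le Cd^2l^{-3/2}k^{-3/2}$. With
\eqref{eq:J} and Lemma~\ref{lem:incr}(a), this gives
$k\,\E_d[D'^2+J^2;\tau=k]\le Cd^2\Theta(k)$. Since $\E\xi^2<\infty$, we may treat
each $d$ separately in the terms involving only $D'$ and $J$. The case $d=1$ is
negligible, as then $J=0$ and $D'=O(k^{1/8}\eta(k))$. Fix $d\ge2$ and a small
$\gamma>0$.

By Lemma~\ref{lem:mean}(a), $|D'|+|J|\le C_d\,\ell_2^{3/8}k^{1/8}\eta(k)$. So the
event $\ell_2\le\gamma k$ contributes $O(\gamma^{1/4}\Theta(k))$ to
$k\,\E_d[D'^2+J^2;\tau=k]$, and the event $\ell_2\ge(\frac12-\gamma)k$ contributes
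$O(\gamma\Theta(k))$. For $l$ between these limits,
\[
\PP_d(\tau=k,\ell_2=l)\sim d(d-1)q_lq_{k-l}
\]
uniformly, and all but a fraction $O(k^{-1/4})$ of this probability comes from
configurations in which the $d-2$ smallest sizes sum to at most $\sqrt k$. For
those, Lemma~\ref{lem:mean}(a,b) gives $D'-J=o(\sqrt{k\Theta(k)})$. Letting
$\gamma\to0$ proves the first claim, and a Riemann sum gives
\[
k\,\E_d[D'^2;\tau=k]=d(d-1)\sigma^{-2}\rho(k)+o(\Theta(k)).
\]
Note that $\E\xi(\xi-1)=\sigma^2$.

It remains to bound the cross term $k\,\E[D'\psi;\tau=k]$. For fixed $d$ we have
$k\,\E_d[\psi^2;\tau=k]=O(k^{-1/4}\delta(k)^2)$, so the degrees $d\le d_0$
contribute $o(\Theta(k))$. By the Cauchy--Schwarz inequality and
Lemma~\ref{lem:incr}, the others contribute at most
$C\,\E[\xi^2;\xi>d_0]^{1/2}\Theta(k)$.
\end{proof}

\subsection{Variance and higher moments}

\begin{proposition}\label{prop:mom}
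We have $kq_kw_k\le C\Theta(k)$, $L(n)\le C\Vh(n)$, and $s_n^2\le Cn\Vh(n)$. For
even $p\ge4$,
\[
\|X_n-a_n\|_p\le C\sqrt n\,\bigl(\Vh(n)^{1/2}+\theta(n)^{1/p}b^*(n)\bigr).
\]
\end{proposition}
\begin{proof}
The first three bounds follow from Lemma~\ref{lem:incr}, \eqref{eq:pi}, and
\eqref{eq:Theta}. The Burkholder--Rosenthal inequality gives
\[
\E|X_n-a_n|^p\le C\,\E\Bigl(\sum_vw_{k_v}\Bigr)^{p/2}+C\,\E\sum_v|D_v|^p.
\]
The first term is $O((n\Vh(n))^{p/2})$ by \eqref{eq:energy}. The second is
$O(n^{p/2}(\delta(n)^p+\theta(n)b^*(n)^p))$ by Lemma~\ref{lem:incr} and
\eqref{eq:pi}.
\end{proof}

The next result is for a fixed toll, not necessarily centered. Its first
hypothesis holds for bounded tolls and for eventually monotone tolls.

\begin{proposition}\label{prop:slow}
Let $b$ be nondegenerate, with $b^*-|b|$ bounded and $V$ slowly varying.

\textup{(a)} If $V$ is bounded, then $s_n^2/n\to L(\infty)\in(0,\infty)$.
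Otherwise
\[
s_n^2/n=\sum_{k\le n}\rho(k)/k+\sigma^{-4}W(n)+o(V(n)).
\]

\textup{(b)} If $s_n^2\ge cnV(n)$ for large $n$, then $s_n^2/n$ is slowly varying,
and $X_n$ is asymptotically normal if and only if \textup{(L)} holds.
\end{proposition}
\begin{proof}
Slow variation of $V$ is equivalent to $t_j=o(\sum_{i\le j}t_i)$. Adding a
constant to $b$ affects neither this nor (L), and changes $\sqrt V$ and $\sqrt W$
by $O(1)$. So we may take $b$ admissible. Then $\Vh\asymp V$, and $\Theta=o(V)$
by \eqref{eq:Theta}. By Proposition~\ref{prop:mom}, for fixed $\gamma$ the sizes
in $(\gamma n,n]$ contribute $o(V(n))$ to both $L(n)$ and $s_n^2/n$. Hence
$s_n^2/n=L(n)+o(V(n))$ and $L(2n)-L(n)=o(V(n))$. Part (a) follows from
Lemmas~\ref{lem:L}(a), \ref{lem:local}, and~\ref{lem:incr}(c).

In (b), slow variation is now clear, and we apply Proposition~\ref{prop:crit}.
Its Lindeberg condition is preserved by sums, since
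\[
(x+y)^2\mathbf 1_{|x+y|>2\epsilon}\le
4x^2\mathbf 1_{|x|>\epsilon}+4y^2\mathbf 1_{|y|>\epsilon}.
\]
It holds for $D'$, because $\E[D'^4;\tau\le n]\le Cn\eta(n)^4=o(nV(n)^2)$. As
$\chi_k\asymp1$, it holds for $D$ if and only if it holds for $\psi$. By
Lemma~\ref{lem:incr}(c), the latter condition is (L).
\end{proof}

\begin{lemma}\label{lem:hardy}
Under \textup{(T)}, either $V$ is bounded or $W=o(Q)$. Consequently \textup{(L)}
holds, and $V$ is slowly varying if and only if $Q$ is.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality,
$(\sum_{i\le j}\Delta_i)^2\le2\sqrt{j+1}\sum_{i\le j}\sqrt{i+1}\,\Delta_i^2$. By
(T), $\sum_{j\ge i}e_j\sqrt{j+1}=o(i^{-1/2})$. Hence
$W(x)\le C+\sum_{2^i\le x}\epsilon_i\Delta_i^2$ with $\epsilon_i\to0$. When $V$ is
bounded, (L) holds by dominated convergence.
\end{proof}

\section{Monotone toll sequences}\label{sec:mono}

We take $b$ nondecreasing, which is no loss of generality.

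\subsection{A lower bound for the variance}
By \eqref{eq:dwass} and the local limit theorem, for large $j$,
\begin{equation}\label{eq:stable}
\PP_d(2^{j+2}<\tau\le2^{j+3})\ge c\qquad(2^j\le d^2<2^{j+1}).
\end{equation}

\begin{lemma}\label{lem:lower}
For nondecreasing admissible tolls, $J\le0$ and, uniformly,
\[
L(2^{j+3})-L(2^{j+2})\ge
c\bigl(\Delta_j^2+\E[\psi^2;2^j\le\xi^2<2^{j+1}]\bigr)-o(\Theta(2^j)).
\]
\end{lemma}
\begin{proof}
The ratio $A_K(x)/x=2c_0\bigl(\sqrt{(1/K-1/x)_+}-K^{-1/2}\bigr)$ is nondecreasing
in $x$, and strictly increasing for $x>K$. So
$A_K(sx)+A_K((1-s)x)-A_K(x)\le0$. By scaling, this expression is at most
$-c\sqrt x$ when $2\le x/K\le8$ and $\frac14\le s\le\frac12$. As all
$\beta_K\ge0$, we get $J\le0$, and $\rho\ge c\Delta_j^2$ on $[2^{j+2},2^{j+3}]$.
Now use Lemma~\ref{lem:local} and \eqref{eq:stable}.
\end{proof}

\subsection{Large subtrees}
We show that the contribution of subtrees of size comparable to $n$ has a left
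tail too light to be normal.

\begin{lemma}\label{lem:tail}
Fix $\gamma,\kappa>0$. For each $n$ take a nondecreasing toll that vanishes on
$[1,\gamma n]$, is constant on $[n,\infty)$, and has $\sum_j\Delta_j^2\le\kappa^2$.
Then, with $c$ depending only on $\xi$,
\[
\limsup_{n\to\infty}\PP(X_n-a_n\le-y\sqrt n)\le e^{-cy^2/\kappa^2},\qquad y>0.
\]
\end{lemma}
\begin{proof}
Only nodes with $k_v>\gamma n$ have $D_v\ne0$, and we sum over these. The tolls
are uniformly bounded, also after centering. Let $J_v$ and $l_v$ be the values of
$J$ and $\ell_2$ at $v$. Lemmas~\ref{lem:incr}(b) and~\ref{lem:local} give
$\E\sum_v(D_v-J_v)^2=o(n)$.

Consider the second largest child subtree of each $v$. For each $j$, those with
$l_v\in[2^j,2^{j+1})$ are disjoint, and so are those with $k_v\in[2^j,2^{j+1})$;
both facts follow from $k_v>2l_v$. Thus \eqref{eq:J} gives the deterministic
bound
\[
\sum_vJ_v^2\le Cn\sum_j\delta(2^j)^2\le Cn\kappa^2.
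\]
Since $J_v\le0$, with probability tending to $1$ we have
\[
\Xi:=\sum_v\bigl((D_v)_-^2+\E[(D_v)_+^2\mid\text{past}]\bigr)\le C'n\kappa^2 .
\]
The inequality $\exp(x-x_+^2/2)\le1+x+x_-^2/2$, applied to $x=-zD_v$, shows that
$\E\exp\{-z(X_n-a_n)-z^2\Xi/2\}\le1$ for $z>0$. Take $z=y/(C'\kappa^2\sqrt n)$.
\end{proof}

\begin{proposition}\label{prop:top}
Let $n\to\infty$ through a sequence of powers of $2$. For each $n$ take a
nondecreasing admissible toll such that
\begin{equation}\label{eq:peak}
L(n/2)-L(n/4)\ge c\Vh(n)>0.
\end{equation}
Then $(X_n-a_n)/s_n$ does not converge in law to $\N(0,1)$.
\end{proposition}
\begin{proof}
Suppose that it does. Put $B^2:=n\Vh(n)$. Then $s_n\asymp B$, by
\eqref{eq:peak} and Proposition~\ref{prop:mom}. Write $n=2^h$, and pass to a
subsequence along which $\Delta_{h-r}^2/\Vh(n)\to\omega_r$ for each $r\ge1$. Then
$\sum\omega_r\le1$, so $\kappa_m^2:=1/m+\sum_{r>m}\omega_r\to0$. Let
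$b^{(m)}(k):=b(\min(k,2^{-m}n))$. Let $Z_m$ be the functional with toll
$b-b^{(m)}$, minus its mean, divided by $B$.

\emph{Step 1: approximation.} Fix $i\ge m$ and let $K=2^{-i}n$. The toll
$b-b^{(m)}$ has $D_v=0$ when $k_v\le K$. So $M_K^+-BZ_m$ is the sum $M_K^+$ formed
with the toll $b^{(m)}$. Center that toll, and mark its associated functions with
a tilde; then $\tilde b^*\le2b^*(n)$. Split its increments as
$D'-\chi_\tau\psi$, and subtract from each part its conditional mean.

By Lemma~\ref{lem:incr}(a), the first martingale has variance at most
$Cn\sum_{j=h-i}^h\tilde\eta(2^j)^2$. In this sum, the terms
$(\theta\tilde b^*)^2$ are $o(\Vh(n))$ by \eqref{eq:Theta}. Also
\[
\tilde\delta(2^j)\le C\sum_{r>m}\Delta_{h-r}2^{-|h-r-j|/8}.
\]
By dominated convergence and Young's inequality, the variance is at most
$(C\kappa_m^2+o(1))B^2$, with $C$ independent of $i$ and $m$.

For the second martingale we use the von Bahr--Esseen inequality
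$\E|\sum Y_v|^{3/2}\le C\sum\E|Y_v|^{3/2}$ for martingale differences~\cite{vBE}.
By Lemma~\ref{lem:incr}(b), its absolute moment of order $\frac32$ is at most
\[
C_i\,n^{3/4}\theta(n)\bigl(b^*(n)+\delta(n)\bigr)^{3/2}
\le C_i\,\theta(n)^{1/4}(n\Theta(n))^{3/4}=o(B^{3/2}).
\]
Letting $i\to\infty$ slowly enough, we obtain $K=o(n)$ such that
\begin{equation}\label{eq:approx}
\limsup_n\|M_K^+/B-Z_m\|_{3/2}\le C\kappa_m\quad\text{for every }m.
\end{equation}

\emph{Step 2: the limit of $M_K^+/B$ is normal.} Along a further subsequence,
$(M_K^+,M_K^-)/B$ converges in law to some $(Y^+,Y^-)$, and the normalized
variances converge. By Lemma~\ref{lem:indep} and Proposition~\ref{prop:mom},
$Y^+$ and $Y^-$ are independent. Their sum is normal with variance
$\lim s_n^2/B^2$, so each is normal or constant by Cram\'er's theorem. Fatou's
lemma gives $\Var Y^\pm\le\lim\Var M_K^\pm/B^2$. The two sides have the same sum
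over $\pm$, so equality holds. By \eqref{eq:peak}, $\Var Y^+>0$.

\emph{Step 3: it is not normal.} On $[1,n]$, the toll $b-b^{(m)}$ lies between $0$
and $C_m\Vh(n)^{1/2}$, and it vanishes up to $2^{-m}n$. Hence $Z_m\ge-C_m'$ by
\eqref{eq:pi}. For $m'>m$, Lemma~\ref{lem:tail} applies to
$(b^{(m)}-b^{(m')})/\Vh(n)^{1/2}$ with $\kappa=\kappa_m$, and bounds the left
tail of $Z_{m'}-Z_m$. Using \eqref{eq:approx} for $m'$ and letting $m'\to\infty$,
we get
\[
\PP(Y^+<-C_m'-1-y)\le e^{-cy^2/\kappa_m^2}\qquad\text{for all $m$ and all }y>0.
\]
Since $\kappa_m\to0$, this contradicts Step 2.
\end{proof}

Tolls of very rapid growth need a separate argument.

\begin{lemma}\label{lem:poly}
Let $b$ be nondecreasing and nondegenerate, with $b_1=0$, and put
$\hat a_n:=a_n-b_n$. Then $\hat a_n\ge cn$ for large $n$. If $s_n=o(\hat a_n)$,
then $b_n=O(n^C)$ for some $C$.
\end{lemma}
\begin{proof}
Let $d_1$ be the least positive value of $\xi$. Then $u_m=0$ for $0<m<d_1$, and
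$u_{d_1}>0$. Put $h(k):=\sum_K\beta_K\sqrt{k(k-K)_+/K}$ and $H(k):=h(k-d_1)$.
Summing \eqref{eq:pi} shows that $a_k\le Ch(k)$, and that $\hat a_k\asymp H(k)$
for large $k$. The function $H$ is nondecreasing, and for large $k$ we have
$H(k)\ge ck$ and $H(2k)\ge cb_k$.

Fix a possible degree $d\ge2$, and let $1\le\ell\le k/4$. Given $\tau=k$, with
probability at least $c\ell^{-1/2}$ the child sizes are $(k-l-d+1,l,1,\dots,1)$
for some $l\in[\ell+d_1,k/2]$. In that case $D\le CH(k-\ell)-\hat a_k$. So there
is a constant $R>1$ such that, for large $k$,
\begin{equation}\label{eq:wild}
w_k\ge c\ell^{-1/2}H(k)^2\quad\text{whenever}\quad H(k-\ell)\le H(k)/R.
\end{equation}

Let $n_j:=\min\{k:H(k)\ge R^j\}$ and $g_j:=n_{j+1}-n_j$. Suppose that $j$ is
large, $g_j\ge1$, and $g_{j-1}\le\min(2g_j,n_j/10)$. Put
\[
g:=\min(g_j,\lfloor n_j/10\rfloor),\qquad n:=n_j+g-1,\qquad
\ell:=g+g_{j-1}\le3g.
\]
Then \eqref{eq:wild} applies to every $k\in[n_j,n]$, and the sum of $\pi_{n,k}$
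over these $k$ is at least $c\sqrt g$. Hence
$s_n^2\ge cR^{2j}\ge c'\hat a_n^2$. So there are only finitely many such $j$.

For large $j$, therefore, $g_{j-1}\le n_j/10$ implies $g_j\le g_{j-1}/2$. This
would propagate and make all later $g_i$ eventually zero, which is impossible.
Thus $g_{j-1}>n_j/10$ for all large $j$. So $n_j$ grows exponentially, and $H$
grows at most polynomially.
\end{proof}

\subsection{The interface}

\begin{theorem}\label{thm:main}
Let $\xi$ have finite variance, and let $b$ be any monotone nondegenerate toll.

\textup{(a)} $\Var X_n/n$ is slowly varying if and only if $V$ is, and then
$\Var X_n\asymp nV(n)$.

\textup{(b)} $X_n$ is asymptotically normal if and only if $V$ is slowly varying
and \textup{(L)} holds.

\textup{(c)} Under \textup{(T)}, and in particular for Catalan trees, the
following are equivalent: $X_n$ is asymptotically normal; $\Var X_n/n$ is slowly
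varying; $\Delta_j^2=o(\sum_{i\le j}\Delta_i^2)$.
\end{theorem}
\begin{proof}
If $V$ is slowly varying, then $s_n^2\asymp nV(n)$. This follows from
Proposition~\ref{prop:slow}(a) if $V$ is bounded, and otherwise from
Proposition~\ref{prop:mom} and Lemma~\ref{lem:lower} summed over $j$. So
Proposition~\ref{prop:slow}(b) applies. In view of Lemma~\ref{lem:hardy}, it
remains to derive a contradiction from the following assumption: $V$ is not
slowly varying, but either $X_n$ is asymptotically normal or $s_n^2/n$ is slowly
varying.

Take $b_1=0$. As $X_n-b_n\ge0$ and $\hat a_n\ge cn$, either alternative gives
$s_n=o(\hat a_n)$. So $b_n=O(n^{C_0})$ for some $C_0$, by Lemma~\ref{lem:poly}.
We find a sequence of $n$ satisfying \eqref{eq:peak}, by the device of P\'olya
peaks.

\emph{Case 1: $b_n=O(n^{1/100})$.} Center $b$ and put $V_j:=\sum_{i\le j}t_i$, so
that $V_j=O(2^{j/50})$. There are infinitely many $j$ with $t_j\ge cV_j$. For such
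a $j$, choose $i\ge j$ to maximize $2^{-i/32}V_i$. Then $t_i\ge c'V_i$: either
$i=j$, or $V_{i-1}\le2^{-1/32}V_i$. Also $V_r\le2^{(r-i)/32}V_i$ for $r\ge i$, so
$n:=2^{i+4}$ satisfies $\Vh(n)\le CV_i$. Since $b^*-|b|$ is bounded and
$e_i\to0$, Lemma~\ref{lem:lower} at $i$ gives \eqref{eq:peak}.

\emph{Case 2: otherwise.} The sequence $2^{-j/100}b(2^j)$ has infinitely many
records $j$. For such a $j$, choose $i\ge j$ to maximize $2^{-(C_0+1)i}b(2^i)$.
Then $b(2^{i-1})\le2^{-1/100}b(2^i)$, and $n:=2^{i+3}$ satisfies
$b_n\le Cb(2^i)$. So $\Delta_{i-1}\ge cb_n$. Replace the toll by $b(\min(k,n))$
and center it. This changes neither $X_n-a_n$ nor $L$ on $[1,n]$, and makes
$\Vh(n)\le Cb_n^2$. Lemma~\ref{lem:lower} at $i-1$ gives \eqref{eq:peak}.

Proposition~\ref{prop:top} now rules out asymptotic normality. Moreover,
\eqref{eq:peak} and $L\le C\Vh$ show that $L$ is not slowly varying. By
Lemma~\ref{lem:L}(b), neither is $s_n^2/n$.
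\end{proof}

\begin{remark}
On Catalan trees, every bounded nonconstant monotone toll gives a normal limit,
and so does $\exp((\log n)^\gamma)$ for $0<\gamma<1$. The toll $n^\alpha$ does
not, for any $\alpha>0$. Slow variation of the toll itself is not enough: adding
to $\log n$ a jump of height $2^i$ at each point $2^{4^i}$ destroys normality.
\end{remark}

\section{The shape functional and related tolls}\label{sec:shape}

Put $\varsigma^2:=4(1-\log2)\sigma^{-2}$, which is $8(1-\log2)$ for Catalan
trees.

\subsection{Slowly varying derivative}

\begin{theorem}\label{thm:regular}
Let $b_{k+1}-b_k\sim\ell(k)/k$ with $\ell>0$ slowly varying, and put
$\Lambda(n):=\sum_{k\le n}\ell(k)^2/k$. If $\Lambda(n)\to\infty$ and $V$ is slowly
varying, then
\[
\Var X_n\sim n\bigl(\varsigma^2\Lambda(n)+\sigma^{-4}W(n)\bigr).
\]
Under \textup{(T)}, $X_n$ is always asymptotically normal, with
$\Var X_n\sim\varsigma^2n\Lambda(n)$ if $\Lambda(n)\to\infty$, and
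$\Var X_n\sim cn$ otherwise.
\end{theorem}
\begin{proof}
By dominated convergence,
\[
\frac{A(x)}{\sqrt x\,\ell(x)}\to
2c_0\int_0^\infty y^{-3/2}\bigl(\sqrt{(1-y)_+}-1\bigr)dy=-\frac{\sqrt{2\pi}}\sigma.
\]
By dominated convergence again, using Lemma~\ref{lem:mean}(a),
\begin{equation}\label{eq:rho}
\frac{\rho(x)}{\ell(x)^2}\to\frac1{2\sigma^2}\int_0^1
\frac{(\sqrt s+\sqrt{1-s}-1)^2}{(s(1-s))^{3/2}}\,ds
=\frac2{\sigma^2}\int_0^1\frac{1+t^2}{(1+t)^2}\,dt=\varsigma^2,
\end{equation}
where $\sqrt s=2t/(1+t^2)$. Also $\Delta_j\sim\ell(2^j)\log2$, so $Q\asymp\Lambda$
and $Q$ is slowly varying. Apply Proposition~\ref{prop:slow} and
Lemma~\ref{lem:hardy}.
\end{proof}

The variance conjectured in~\cite[Section~5]{FK} has $\ell(n)^2\log n$ in place of
$\Lambda(n)$. For $b_n=(\log n)^\gamma$ with $\gamma>\frac12$, it is off by the
factor $2\gamma-1$.

\subsection{The shape functional}

\begin{theorem}\label{thm:shape}
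Let $b_n=\log n$ and $\mu:=\E\log\tau$. Then
\begin{equation}\label{eq:shape}
\frac{X_n-\mu n}{\sqrt{n\log n}}\Lto\N(0,\varsigma^2)
\end{equation}
if and only if \textup{(T)} holds. The convergence holds with all moments if and
only if $\E[\xi^2\log^p(1+\xi)]<\infty$ for every $p$.
\end{theorem}
\begin{proof}
Center the toll; then $\delta\asymp1$ and $b^*(n)\sim\log n$. Under (T) we have
$\theta(n)=o(1/\log n)$, so $\eta=O(1)$ and $a_n=O(\sqrt n)$ by
Lemma~\ref{lem:mean}. Theorem~\ref{thm:regular} gives \eqref{eq:shape}.

Suppose that (T) fails. By partial summation, $W(2^j)\ge cj$ for infinitely many
$j$. For such a $j$, choose $i\ge j$ to maximize $2^{-i/32}W(2^i)$, and let
$K:=2^{i+3}$. Then $W(2^i)\ge c'i$ and $\Vh(K)\le CW(2^i)$. By
Lemma~\ref{lem:local}, \eqref{eq:rho}, and \eqref{eq:stable},
\[
L(K)\ge\varsigma^2\log K+cW(2^i)-o(\Vh(K)).
\]
So $L(K)\asymp\Vh(K)$, and $L(K)\ge(1+c_1)\varsigma^2\log K$ for some $c_1>0$.
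Take $n:=\lfloor K\log^3K\rfloor$ and $B^2:=nL(K)$. By Lemma~\ref{lem:incr},
\[
n\,\E[D^4;\tau\le K]\le CnK\log^4K=o(B^4).
\]
Lemma~\ref{lem:indep} then gives $\limsup|\E e^{iX_n/B}|\le e^{-1/2}$. Since
$\log n\sim\log K$, \eqref{eq:shape} would make the lower limit at least
$e^{-1/(2+2c_1)}$. So \eqref{eq:shape} fails.

If all the logarithmic moments are finite, then $\theta(n)=O(\log^{-p}n)$ for
every $p$. Proposition~\ref{prop:mom} then bounds all moments in
\eqref{eq:shape}, so they converge. Conversely, suppose that \eqref{eq:shape}
holds with all moments. Then (T) holds and $\eta=O(1)$. For $p\ge4$,
Burkholder's inequality gives
\[
n\,\E[|D|^p;\tau\le n/2]\le C\,\E\sum_v|D_v|^p\le C\,\E|X_n-a_n|^p
=O((n\log n)^{p/2}).
\]
By Lemma~\ref{lem:incr}(a), the same bound holds with $\psi$ in place of $D$.
Taking $n=2^{j+4}$ and using \eqref{eq:stable}, we get $e_j=O(j^{-p/2})$ for
every $p$.
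\end{proof}

\begin{remark}
Suppose that $\PP(\xi=d)\sim cd^{-3}(\log d)^{-\gamma}$ with $1<\gamma<2$. The
shape functional is then asymptotically normal, but its variance has order
$n(\log n)^{3-\gamma}$. Suppose instead that the large values of $\xi$ are
$d_i=2^{2^i}$, with probabilities $(id_i)^{-2}$. Then $V$ jumps by a factor
tending to $4$ at $d_i^2$, so the shape functional is not asymptotically normal.
In both examples $\sigma^2<\infty$.
\end{remark}

\subsection{Powers}
Let $X_n(\alpha)$ be induced by $n^\alpha$, and put $\mu(\alpha):=\E\tau^\alpha$
when $\Re\alpha\le0$.

\begin{theorem}\label{thm:powers}
Assume only that $\sigma^2<\infty$. The following limits hold in law and with all
moments.

\textup{(a)} For real $t\ne0$, $(X_n(it)-\mu(it)n)/\sqrt{n\log n}$ converges to a
symmetric complex normal variable $\zeta$ with
$\E|\zeta|^2=\pi^{-1/2}\sigma^{-2}\Re\bigl[\Gamma(it-\frac12)/\Gamma(it)\bigr]>0$.

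\textup{(b)} For $\Re\alpha<0$, $(X_n(\alpha)-\mu(\alpha)n)/\sqrt n$ converges to a
centered complex normal variable with positive variance.
\end{theorem}
\begin{proof}
By the Cram\'er--Wold device it suffices to consider the bounded tolls
$\Re(zk^\alpha)$, $z\ne0$. For these $W$ is bounded and (L) holds.

In (b), $V$ is bounded and $\eta(n)\to0$, and the toll is nondegenerate for some
$z$. Apply Propositions~\ref{prop:slow} and~\ref{prop:mom} and
Lemma~\ref{lem:mean}(a).

In (a), $\Delta_j\asymp1$, $V(n)\asymp\log n$, and $\eta=O(1)$. Scaling gives
$A(x)=\sigma^{-1}\Re(zc_1x^{1/2+it})+o(\sqrt x)$, and so
\[
\sigma^2\rho(x)=c_2|z|^2+\Re(c_3z^2x^{2it})+o(1),
\]
where $c_1,c_2,c_3$ depend only on $t$. Hence
$s_n^2\sim c_2|z|^2\sigma^{-2}n\log n$. Since $c_2$ does not depend on $\xi$, its
value and positivity can be read from the Catalan case, where (a) is proved
in~\cite[Theorem~1.4]{FJW}. Conclude as in (b).
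\end{proof}

The convergence in law in (b) is due to Fill and Janson~\cite{FJ}.
Proposition~\ref{prop:mom}, applied to the toll truncated at $n$, also gives
$\|X_n(\alpha)-\E X_n(\alpha)\|_p=O(n^{\Re\alpha+1/2})$ for $\Re\alpha>0$. This
supplies the moment convergence at $\alpha=\frac12$ left open
in~\cite[Remark~1.4]{FJ}.

\section{Sufficient conditions for asymptotic normality}\label{sec:any}

We now restrict attention to Catalan trees and allow any real toll. Given
$\tau=m+1$, the left and right subtrees have sizes $(x,y)$, $x+y=m$, with
probability of order $(\min(x,y)+1)^{-3/2}$. Put
$\Gamma_{x,y}:=a_x+a_y-a_{x+y}$. Then $D$ is $\Gamma_{x,y}$ minus its conditional
mean. Since $\Gamma_{m,0}=0$ and $y=0$ has probability bounded below,
\begin{equation}\label{eq:cat}
w_{m+1}\asymp\sum_{1\le y\le m/2}y^{-3/2}\Gamma_{m-y,y}^2 .
\end{equation}

\subsection{Arbitrary tolls}

\begin{theorem}\label{thm:any}
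On Catalan trees, for any real toll sequence, if $\Var X_n/n$ is slowly varying
then $X_n$ is asymptotically normal.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:L}, $L$ is slowly varying and $s_K^2\le C\kappa_K^2$, where
$\kappa_K^2:=K(1+L(K))$. We shall show that
\begin{equation}\label{eq:four}
\E[D^4;2K<\tau\le4K]\le C\kappa_K^4/K.
\end{equation}
Summing over dyadic $K$ then gives
$\E[D^4;\tau\le\gamma n]\le C\gamma nL(n)^2$ for large $n$. As
$L(n)-L(\gamma n)=o(L(n))$ and $\gamma$ is arbitrary, the condition of
Proposition~\ref{prop:crit} follows.

\emph{Step 1: $a$ is nearly linear.} By \eqref{eq:cat},
$\sum_{x,y\le2K}\Gamma_{x,y}^2\le CK^2\kappa_K^2$. Choose $N\in[K,2K]$ with
$\sum_{z\le K}\Gamma_{N,z}^2\le CK\kappa_K^2$, and put $\mu_K:=a_N/N$. The identity
\[
a_x-\mu_Kx=\frac1N\sum_{y=1}^N\Gamma_{x,y}-\frac1N\sum_{z=1}^x\Gamma_{N,z}
\]
gives $\sum_{x\le K}(a_x-\mu_Kx)^2\le CK\kappa_K^2$. Hence
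$|\mu_{2K}-\mu_K|\le C\kappa_K/K$. So $\mu_K=\mu+O(\kappa_K/K)$ for some $\mu$, as
$K$ runs through the powers of $2$. Subtracting $\mu$ from the toll, we obtain
\begin{equation}\label{eq:lin}
\sum_{x\le K}a_x^2\le CK\kappa_K^2.
\end{equation}

\emph{Step 2: $a$ has bounded mean oscillation.} Let $I\subset[K,4K]$ be an
interval of integers, and let $n:=1+\max I$. For $m\in I$ we have
$\pi_{n,m+1}\ge c|I|^{-1/2}$. Therefore
\[
\sum_{m\in I}w_{m+1}\le C|I|^{1/2}s_n^2\le C|I|^{1/2}\kappa_K^2.
\]
Now $a_{x+y}-a_x=a_y-\Gamma_{x,y}$, so \eqref{eq:cat} and \eqref{eq:lin} give
\begin{equation}\label{eq:carl}
\sum_{x,x'\in I,\ x<x'}\frac{(a_{x'}-a_x)^2}{(x'-x)^{3/2}}\le C|I|^{1/2}\kappa_K^2.
\end{equation}
(Pairs with $x'-x>K$ are covered by \eqref{eq:lin} alone.) Let $a_I$ be the
average of $a$ over $I$. It follows that
$\sum_{x\in I}(a_x-a_I)^2\le C|I|\kappa_K^2$ for every such $I$.

The John--Nirenberg inequality~\cite{JN} says that, under this bound,
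$|a_x-a_I|$ exceeds $z\kappa_K$ on at most a fraction $Ce^{-cz}$ of $I$. Bisect $I$
repeatedly, and apply it to the maximal subintervals on which $|a-a_I|$ has
average greater than $\kappa_K$. Their total length is at most
$\kappa_K^{-2}\sum_{x\in I}(a_x-a_I)^2$, and $|a-a_I|\le\kappa_K$ outside them.
This gives
\begin{equation}\label{eq:jn}
\sum_{x\in I}(a_x-a_I)^4\le C\kappa_K^2\sum_{x\in I}(a_x-a_I)^2 .
\end{equation}

\emph{Step 3: fourth moments.} From \eqref{eq:lin} and \eqref{eq:jn} we get
$\sum_{K\le x\le4K}a_x^4\le CK\kappa_K^4$. Hence
$\sum_{y\le4K}y^{-3/2}a_y^4\le CK^{-1/2}\kappa_K^4$. For each $i$, cover the pairs
in $[K,4K]$ at distance between $2^i$ and $2^{i+1}$ by a family $\mathcal I_i$ of
subintervals of length $\asymp2^i$ with bounded overlap. By \eqref{eq:jn},
\begin{align*}
\sum_{K\le x<x'\le4K}\frac{(a_{x'}-a_x)^4}{(x'-x)^{3/2}}
&\le C\sum_i2^{-i/2}\sum_{I\in\mathcal I_i}\sum_{x\in I}(a_x-a_I)^4\\
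&\le C\kappa_K^2\sum_i2^{-3i/2}\sum_{I\in\mathcal I_i}
\sum_{x,x'\in I}(a_{x'}-a_x)^2 .
\end{align*}
Summing over $i$ first and using \eqref{eq:carl} for $[K,4K]$ bounds this by
$CK^{1/2}\kappa_K^4$. Finally, the left side of \eqref{eq:four} is at most
\[
CK^{-3/2}\sum_{\substack{x\ge K,\ y\ge1\\x+y\le4K}}
y^{-3/2}\bigl(a_y^4+(a_{x+y}-a_x)^4\bigr)\le C\kappa_K^4/K.\qedhere
\]
\end{proof}

\subsection{The converse needs monotonicity}

\begin{theorem}\label{thm:example}
There is a toll sequence on Catalan trees for which $X_n$ is asymptotically
normal but $\Var X_n/n$ is not slowly varying.
\end{theorem}
\begin{proof}
Every sequence $(a_k)$ with $a_0=0$ is the mean sequence of a toll, obtained by
solving $\E[D\mid\tau=k]=0$ for $b_k$. With $N$ running through the powers
$16,16^2,\dots$, take
\[
a_k:=\sum_Nh_Nf_N(k-N),\qquad h_N^2:=\frac N{\log N},\qquad
f_N(m):=\log_+\frac{\sqrt N}{|m|+1}.
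\]
Let $D^N$ and $w^N$ correspond to the $N$th summand, and write $k=N+m+1$. We have
$|f_N(m-y)-f_N(m)|\le|\log\frac{|m-y|+1}{|m|+1}|$ and $\sum_mf_N(m)^p\le C\sqrt N$.
So, for $p=2,4$,
\[
\E[|D^N|^p\mid\tau=k]\le Ch_N^p\times
\begin{cases}
0,&m\le-\sqrt N,\\
(|m|+1)^{-1/2},&-\sqrt N<m\le2\sqrt N,\\
\sqrt N\,m^{-3/2}+N^{-1},&m>2\sqrt N.
\end{cases}
\]
Thus $\sum_kq_kw_k^N\le CN^{-1/4}$, and $0<L(\infty)<\infty$.

Put $K:=\sqrt n$. The nodes with $k_v\le K$ contribute variance
$(L(\infty)+o(1))n$, and those with $K<k_v\le n/2$ contribute $o(n)$. Among the
nodes with $k_v>n/2$, a summand with $N+3\sqrt N<n$ contributes variance
$O(h_N^2+\sqrt n)$. By Minkowski's inequality, all such summands together
contribute $o(n)$. Summands with $N-3\sqrt N>n$ contribute nothing.

There remains at most one $N$, with $|n-N|\le3\sqrt N$. Its martingale lives on a
single path of nodes. Let $F:=\sum_vw^N_{k_v}$ and $r:=n-k$. Since
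\[
\sum_m(r+1)^{-1/2}(|m|+1)^{-1/2}\le C\log N,
\]
we have $\E F=O(N)$ and $\E\sum_v(D_v^N)^4=O(h_N^4\log N)=o(N^2)$. Further,
\[
\Var F\le\sum_k\pi_{n,k}(w_k^N)^2
+2\sum_{k>k'}\pi_{n,k}w_k^Nw_{k'}^N(\pi_{k,k'}-\pi_{n,k'}).
\]
As $q_k$ is decreasing, with $j=k-k'$ we have
\[
\pi_{k,k'}-\pi_{n,k'}\le C(u_j-u_{j+r})\le Cj^{-1/2}\min(1,r/j).
\]
The sum over $k'$ therefore gives a factor at most
$Ch_N^2\bigl(1+\log_+\frac r{|m|+1}\bigr)$. Summing over $k$, we get
$\Var F=O(h_N^4\log N)=o(N^2)$.

Set $F:=0$ if there is no such $N$. We have shown that
$s_n^2=nL(\infty)+\E F+o(n)=O(n)$. Along any subsequence with $\E F/n\to c_1$, the
martingale central limit theorem gives $M_K^+/\sqrt n\Lto\N(0,c_1)$. By
Lemma~\ref{lem:indep} and $L(\infty)<\infty$, $M_K^-/\sqrt n$ is asymptotically
$\N(0,L(\infty))$ and independent of $M_K^+$. Hence $X_n$ is asymptotically
normal.

For $-\sqrt N/8\le m\le-1$, the terms $|m|\le y\le2|m|$ in \eqref{eq:cat} give
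$w_k^N\ge ch_N^2|m|^{-1/2}$. So $\E F\ge cN$ when $n=N$, whereas $F=0$ when
$n=2N$. Thus $s_n^2/n$ is not slowly varying.
\end{proof}

\end{document}
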